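\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Csr}{C^*_{\mathrm r}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Intersection Property of a Groupoid without Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Borys' criterion: a Hausdorff
  \'etale groupoid with compact unit space and no recurrent amenable subgroups
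  in its isotropy has the intersection property. The proof uses neither
  boundaries nor injective envelopes. It covers all $\sigma$-compact groupoids
  and all transformation groupoids, with no condition on the orbits. The
  criterion was originally stated without any countability assumption, and we
  show by a minimal counterexample that it is false in that generality.
\end{abstract}

\section{Introduction}

Building on the boundary characterisation of $C^*$-simplicity due to Kalantar
and Kennedy \cite{KK} and to Breuillard, Kalantar, Kennedy, and Ozawa
\cite{BKKO}, Kennedy \cite{Kennedy} proved that a discrete group is
$C^*$-simple exactly if none of its amenable subgroups is recurrent (or
\emph{confined}). Kawabe \cite{Kawabe} extended this to actions on compact
spaces. For a Hausdorff \'etale groupoid with compact unit space and no
one-point orbits, the main theorem of Borys \cite[Theorem~6.5]{Borys} asserts
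that the absence of recurrent amenable subgroups in the isotropy implies the
intersection property. His argument constructs a groupoid-equivariant injective
envelope and transfers the problem to the resulting boundary groupoid. Kennedy,
Kim, Li, Raum, and Ursu \cite{KKLRU} found a gap in it: contrary to
\cite[Proposition~5.1]{Borys}, the stabilisers of the boundary need not be
amenable. Using a more extensive boundary theory, they treated topologically
transitive groupoids, including non-Hausdorff ones, and obtained a converse as
well. The recent description of simplicity by Boldrini \cite{Boldrini} relies
on their theorem.

Our aim is to prove the criterion directly, working with states at one unit at
a time. If an ideal meets the functions on the unit space trivially, then at a
generic unit it is annihilated by a state coming from the regular
representation of the isotropy group. By convexity, this state can be chosen to
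be supported on an amenable subgroup. Conjugating the subgroup away then shows
that the conditional expectation of the ideal vanishes at that unit. The tools
are the theorems of Hahn--Banach, Krein--Milman, and Baire, and barycentres of
measures. No result on $C^*$-simplicity is assumed, not even for groups.

One correction to the statement is unavoidable. \emph{As printed, without a
countability assumption, Borys' theorem is false}, and so is its corollary for
minimal groupoids. We prove both for every $\sigma$-compact groupoid, hence for
every second countable one, and for transformation groupoids of arbitrary
discrete groups. We need neither topological transitivity nor Borys' condition
on the orbits.

After fixing notation in Section~\ref{sec:prelim}, we give the convexity
argument in Section~\ref{sec:states} and the category argument in
Section~\ref{sec:tame}. The criterion follows in Section~\ref{sec:simplicity}.
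Section~\ref{sec:example} contains the counterexample and is not needed for the
proof.

\medskip
\textbf{Remarks.} Several ingredients are borrowed. Lemma~\ref{lem:group}
condenses the arguments of Haagerup \cite{Haagerup} and Kennedy \cite{Kennedy},
keeping from boundary theory only the idea of taking an extreme point of a
minimal invariant convex set; see Glasner \cite{Glasner} and Le Boudec--Matte
Bon \cite[Proposition~2.21]{LBMB}. The results of Section~\ref{sec:tame} are
due to Christensen and Neshveyev \cite{CN1}, \cite[Theorem~5.1]{CN2}, and we
include direct proofs. Compressing an ideal to an isotropy group goes back to
Ozawa \cite{Ozawa} and was used in \cite[Corollary~4.4]{CN2} to deduce
simplicity from $C^*$-simple isotropy, which is the argument closest to ours.
What we add is that the same compression, combined with Lemma~\ref{lem:group},
yields the criterion on recurrent subgroups. The counterexample adapts the
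group bundles of Higson, Lafforgue, and Skandalis \cite{HLS}; a related minimal
groupoid appears in \cite{Boldrini}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\G$ is a locally compact Hausdorff \'etale groupoid with compact
unit space $X$, which is then clopen in $\G$. We write $\G_x=s^{-1}(x)$, and
$\G_x^x$ for the isotropy group at $x\in X$. The algebra $\Csr(\G)$ is the
completion of $C_c(\G)$ in the norm $\|f\|=\sup_x\|\pi_x(f)\|$, where $\pi_x$
is the regular representation on $\ell^2(\G_x)$. We use three standard facts,
see \cite[Section~5.6]{BO}. Functions supported in open bisections span
$C_c(\G)$, the norm of such a function is its supremum norm, and restriction to
$X$ extends to a faithful conditional expectation $E\colon\Csr(\G)\to C(X)$.
Ideals are closed and two-sided. The groupoid has the \emph{intersection
property} if every ideal $I\subseteq\Csr(\G)$ with $I\cap C(X)=\{0\}$ is zero.

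Compressing $\pi_x$ to $\ell^2(\G_x^x)$ gives a unital contraction
$\theta_x\colon\Csr(\G)\to\B(\ell^2(\G_x^x))$. With $\lambda$ denoting the left
regular representation of $\G_x^x$, we have
\[
  \theta_x(f)=\sum_{g\in\G_x^x}f(g)\lambda_g\qquad\text{for }f\in C_c(\G).
\]
For each $\gamma\in\G$ fix $u_\gamma\in C_c(\G)$, supported in an open
bisection, with $\|u_\gamma\|=u_\gamma(\gamma)=1$. If $\gamma\in\G_x$, then
$u_\gamma$ vanishes on $\G_x\setminus\{\gamma\}$, so that
\begin{equation}\label{eq:conj}
  \theta_x(u_\gamma^*fu_\gamma)
  =\sum_{g\in\G_x^x}f(\gamma g\gamma^{-1})\lambda_g .
\end{equation}
In particular,
$\theta_x(u_\gamma^*au_\gamma)=\lambda_\gamma^*\theta_x(a)\lambda_\gamma$ for
$\gamma\in\G_x^x$ and $a\in\Csr(\G)$.

The Chabauty topology on the subgroups of isotropy groups is generated by the
conditions of meeting a given open subset of $\G$ and of missing a given
compact one. Following \cite[Definition~6.4]{Borys}, a subgroup
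$\Lambda\le\G_x^x$ is \emph{recurrent} if the trivial subgroup $\{x\}$ is not
in the closure of $\{\gamma\Lambda\gamma^{-1}\mid\gamma\in\G_x\}$. Thus
$\Lambda$ fails to be recurrent exactly if there is a net $(\gamma_i)$ in
$\G_x$ such that
\begin{equation}\label{eq:escape}
  r(\gamma_i)\to x
  \quad\text{and}\quad
  \gamma_i\Lambda\gamma_i^{-1}\cap C=\emptyset\text{ eventually, for each
  compact }C\subseteq\G\setminus X .
\end{equation}

Finally, if $\Phi$ is a faithful positive contraction between $C^*$-algebras
and $c\ge0$, then
\begin{equation}\label{eq:moments}
  \|c\|=\sup_{n\ge1}\|\Phi(c^n)\|^{1/n}.
\end{equation}
Indeed, for $0<t<\|c\|$ we have $c^n\ge t^{n-1}(c-t)_+$ and
$\Phi((c-t)_+)\ne0$, so the supremum is at least $t$. The other inequality is
clear.

\section{States Supported on Amenable Subgroups}\label{sec:states}

A discrete group $\Gamma$ acts on the states of $\B(\ell^2(\Gamma))$ by
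$(g.\omega)(T)=\omega(\lambda_g^*T\lambda_g)$. We regard $\ell^\infty(\Gamma)$
as the algebra of diagonal operators.

\begin{lemma}\label{lem:group}
  Let $K$ be a non-empty, weak$^*$ compact, convex, $\Gamma$-invariant set of
  states on $\B(\ell^2(\Gamma))$. Then there are $\omega\in K$ and an amenable
  subgroup $\Lambda\le\Gamma$ such that $\omega(\lambda_g)=0$ for all
  $g\notin\Lambda$.
\end{lemma}

\begin{proof}
  By Zorn's lemma we may assume that $K$ is minimal among such sets. Let $\eta$
  be an extreme point of $K$ and $\Lambda$ its stabiliser. A choice of coset
  representatives embeds $\ell^\infty(\Lambda)$ unitally and
  $\Lambda$-equivariantly into $\ell^\infty(\Gamma)$. There $\eta$ restricts to
  an invariant mean, so $\Lambda$ is amenable.

  Consider the equivariant unital $*$-homomorphism
  \[
    P\colon C(K)\to\ell^\infty(\Gamma),\qquad P(F)(g)=F(g.\eta).
  \]
  For $\omega\in K$, the state $\omega\circ P$ is a probability measure on $K$.
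  Let $\beta(\omega)\in K$ be its barycentre. The map $\beta\colon K\to K$ is
  continuous, affine, and equivariant, so it is onto by minimality. Choose
  $\omega$ with $\beta(\omega)=\eta$. The only probability measure whose
  barycentre is a given extreme point is the point mass
  \cite[Proposition~1.4]{Phelps}, so $\omega\circ P=\delta_\eta$.

  If $g\notin\Lambda$, then $g.\eta\neq\eta$, and there is $F\in C(K)$ with
  $0\le F\le1$, $F(\eta)=1$, and $F\cdot(g.F)=0$. The positive contraction
  $T=P(F)$ satisfies $\omega(T)=1$. By the Cauchy--Schwarz inequality,
  \[
    \omega(\lambda_g)=\omega(T\lambda_gT)
    =\omega\bigl(P(F\cdot(g.F))\,\lambda_g\bigr)=0.\qedhere
  \]
\end{proof}

\section{Tame Units}\label{sec:tame}

To apply Lemma~\ref{lem:group} to an isotropy group, we need $\theta_x$ to
compute the norm of $\Csr(\G)$ near $x$. Let $H_x$ be the set of $h\in C(X)$
with $0\le h\le1$ and $h(x)=1$, and put
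\[
  p_x(a)=\inf_{h\in H_x}\|hah\|\qquad\text{for }a\in\Csr(\G).
\]
This is a seminorm, because $H_x$ is closed under products. Since
$\theta_x(hah)=\theta_x(a)$ for $h\in H_x$, we have
$\|\theta_x(a)\|\le p_x(a)\le\|a\|$.

\begin{definition}
  A unit $x$ is \emph{tame} if $p_x(a)=\|\theta_x(a)\|$ for all
  $a\in\Csr(\G)$.
\end{definition}

In the language of \cite{CN1}, this says that the exotic norm on the group
algebra of $\G_x^x$ is the reduced one. By continuity it suffices to check the
equality on $C_c(\G)$.

\begin{lemma}\label{lem:local}
  For $f\in C_c(\G)$, the value $p_x(f)$ depends only on $f|_{\G_x^x}$.
\end{lemma}

\begin{proof}
  We show that $p_x(f)=0$ if $f$ vanishes on $\G_x^x$. Using a partition of
  unity, assume that $f$ is supported in an open bisection. For $\epsilon>0$,
  the image of $\{|f|\ge\epsilon\}$ under $(r,s)$ is compact and misses
  $(x,x)$, so it misses $U\times U$ for some neighbourhood $U$ of $x$. Any
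  $h\in H_x$ supported in $U$ gives $\|hfh\|=\|hfh\|_\infty\le\epsilon$.
\end{proof}

\begin{lemma}\label{lem:generic}
  For each $f\in C_c(\G)$, the set of $x\in X$ with $p_x(f)>\|\theta_x(f)\|$ is
  meagre.
\end{lemma}

\begin{proof}
  Cover $\supp f$ by open bisections $B_1,\dots,B_k$. Call an open set
  $U\subseteq X$ \emph{good} if every arrow of $B_1\cup\dots\cup B_k$ with
  source and range in $U$ lies in the isotropy. Every non-empty open set $U$
  contains a non-empty good one. Indeed, if $\gamma\in B_j$ has distinct source
  and range in $U$, replace $U$ by a smaller neighbourhood of $s(\gamma)$ that
  $B_j$ moves off itself, and do this for $j=1,\dots,k$ in turn. So the union
  $O$ of all good sets is open and dense.

  Write $N(y)=\|\theta_y(f)\|$. Let $h\in C(X)$ be non-negative and supported
  in a good set, and let $c=(hfh)^*(hfh)$. As $hfh$ vanishes off the isotropy,
  convolution is computed in each isotropy group separately. Hence
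  $\|\theta_y(c)\|=h(y)^4N(y)^2$ and $c^n(y)=\tau(\theta_y(c)^n)$, where $\tau$
  is the canonical trace of $\Csr(\G_y^y)$. Applying \eqref{eq:moments} to
  $\tau$ and to $E$ gives
  \[
    h(y)^4N(y)^2=\sup_n c^n(y)^{1/n}
    \qquad\text{and}\qquad
    \|hfh\|^2=\sup_n\sup_{y\in X}c^n(y)^{1/n}.
  \]
  Each $c^n$ is continuous, so by the first formula $N$ is lower semicontinuous
  on $O$. The two formulas together give $\|hfh\|=\sup_yh(y)^2N(y)$. Therefore
  $p_x(f)\le\sup_UN$ for every neighbourhood $U$ of a point $x\in O$.

  Now if $x\in O$ and $p_x(f)>t>N(x)$ with $t$ rational, then $x$ lies on the
  boundary of the open set $\{y\in O\mid N(y)>t\}$. These countably many
  boundaries are nowhere dense, as is $X\setminus O$.
\end{proof}

\begin{proposition}\label{prop:tame}
  If $\G$ is $\sigma$-compact, then its tame units are dense in $X$. If $\G$ is
  the transformation groupoid of an action of a discrete group, then every unit
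  is tame.
\end{proposition}

\begin{proof}
  If $\G$ is $\sigma$-compact, there is a sequence of functions
  $f_n\in C_c(\G)$, each supported in an open bisection, with no common zero.
  By Lemma~\ref{lem:generic} and Baire's theorem, there is a dense set of units
  $x$ such that $p_x(f)=\|\theta_x(f)\|$ for all $f$ in the $\mathbb Q(i)$-span
  of the $f_n$, and hence for all $f$ in their complex span. Each $f_n$ is
  non-zero at no more than one point of $\G_x^x$, so every element of $C_c(\G)$
  agrees on $\G_x^x$ with an element of this span. By Lemma~\ref{lem:local},
  $x$ is tame.

  If $\G=X\rtimes\Gamma$, then $\G_x^x$ is the stabiliser $\Gamma_x$, and
  $\Csr(\Gamma_x)\subseteq\Csr(\Gamma)\subseteq\Csr(\G)$. Any $f\in C_c(\G)$
  agrees on $\G_x^x$ with some $f'\in\mathbb C[\Gamma_x]$, so
  $p_x(f)=p_x(f')\le\|f'\|=\|\theta_x(f)\|$.
\end{proof}

\section{The Intersection Property and Simplicity}\label{sec:simplicity}

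We can now prove the criterion.

\begin{theorem}\label{thm:main}
  Let $\G$ be a Hausdorff \'etale groupoid with compact unit space and no
  recurrent amenable subgroups in its isotropy. Suppose that $\G$ is
  $\sigma$-compact or a transformation groupoid, or more generally that its
  tame units are dense. Then $\G$ has the intersection property.
\end{theorem}

\begin{proof}
  Let $I$ be an ideal with $I\cap C(X)=\{0\}$, let $x$ be a tame unit, and put
  $\Gamma=\G_x^x$. We show that $E(a)(x)=0$ for all $a\in I$.

  The quotient map $\Csr(\G)\to\Csr(\G)/I$ is isometric on $C(X)$, so for
  $a\in I$ we get
  \[
    \|1-\theta_x(a)\|=p_x(1-a)=\inf_{h\in H_x}\|h^2-hah\|
    \ge\inf_{h\in H_x}\|h^2\|=1 .
  \]
  By the Hahn--Banach theorem, some functional of norm one on
  $\B(\ell^2(\Gamma))$ vanishes on $\theta_x(I)$ and takes the value $1$ at the
  identity. It is thus a state. So the weak$^*$ compact convex set $K$ of
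  states that vanish on $\theta_x(I)$ is non-empty, and it is
  $\Gamma$-invariant by \eqref{eq:conj}. Lemma~\ref{lem:group} provides
  $\omega\in K$ and an amenable $\Lambda\le\Gamma$ with $\omega(\lambda_g)=0$
  for $g\notin\Lambda$.

  Since $\Lambda$ is not recurrent, there is a net $(\gamma_i)$ as in
  \eqref{eq:escape}. The functionals
  $\psi_i(a)=\omega(\theta_x(u_{\gamma_i}^*au_{\gamma_i}))$ are contractive and
  vanish on $I$. For $f\in C_c(\G)$, Equation~\eqref{eq:conj} gives
  \[
    \psi_i(f)=\sum_{g\in\Lambda}f(\gamma_ig\gamma_i^{-1})\,\omega(\lambda_g).
  \]
  Eventually $\gamma_i\Lambda\gamma_i^{-1}$ misses the compact set
  $\supp f\setminus X$, and from then on only the unit $g=x$ contributes. So
  $\psi_i(f)=f(r(\gamma_i))\to f(x)$. By density, $\psi_i(a)\to E(a)(x)$ for
  all $a\in\Csr(\G)$, and therefore $E(a)(x)=0$ for $a\in I$.

  The tame units are dense, by assumption or by Proposition~\ref{prop:tame}.
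  Hence $E(a^*a)=0$ for all $a\in I$, and $I=\{0\}$ because $E$ is faithful.
\end{proof}

\begin{remark}
  Restrictions to closed invariant subsets of $X$ inherit the absence of
  recurrent amenable subgroups, as well as being $\sigma$-compact or a
  transformation groupoid. In these two cases $\G$ therefore has the residual
  intersection property.
\end{remark}

\begin{corollary}\label{cor:simple}
  If $\G$ is as in Theorem~\ref{thm:main} and minimal, then $\Csr(\G)$ is
  simple.
\end{corollary}

\begin{proof}
  A proper ideal $I$ meets $C(X)$ in $C_0(U)$ for some open set $U\neq X$.
  Conjugating by the $u_\gamma$ shows that $U$ is invariant, so it is empty.
  Theorem~\ref{thm:main} gives $I=\{0\}$.
\end{proof}

\section{A Counterexample without Countability}\label{sec:example}

It remains to show that \cite[Theorem~6.5 and Corollary~6.6]{Borys} fail
without an additional hypothesis. We construct a groupoid whose isotropy groups
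are all isomorphic to one free product, but in which any finitely many of our
basic isotropy bisections generate a finite group at all but finitely many
units.

Let $\langle t\rangle$ be infinite cyclic and $L_0$ the trivial group. Given a
finite group $L_n$, the group $L_n*\langle t\rangle$ is virtually free, hence
residually finite. Choose a homomorphism from it to a finite group $L_{n+1}$
that is injective on the set of products of at most $n+1$ elements of
$L_n\cup\{t,t^{-1}\}$. Use it to identify $L_n$ with a subgroup of $L_{n+1}$,
and let $t_n$ be the image of $t$. The union $L=\bigcup_nL_n$ is infinite. Put
$Q=L*\langle t\rangle$, let $\rho_n\colon Q\to L$ be the homomorphism that
fixes $L$ and sends $t$ to $t_n$, and let $\rho_\infty$ be the identity of $Q$.
By construction,
\begin{equation}\label{eq:separate}
  q\ne q'\quad\Longrightarrow\quad\rho_n(q)\ne\rho_n(q')
  \text{ for all large }n.
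\end{equation}

\begin{lemma}\label{lem:Q}
  If $\Lambda\le Q$ is amenable and $F\subseteq Q\setminus\{1\}$ is finite,
  then some conjugate of $\Lambda$ misses $F$.
\end{lemma}

\begin{proof}
  Choose $m$ with $F\subseteq H=L_m*\langle t\rangle$, take
  $l\in L\setminus L_m$, and put $c=ltl^{-1}$. For $h\in H\setminus\{1\}$, the
  normal form of $l^{-1}hl$ begins and ends with non-trivial elements of $L$.
  It follows that $\langle H,c\rangle=H*\langle c\rangle$, so $H$, $cHc^{-1}$,
  and $c^2Hc^{-2}$ generate their free product. A free product of three
  non-trivial groups is not amenable. Hence $\Lambda$ misses one of $F$,
  $cFc^{-1}$, and $c^2Fc^{-2}$.
\end{proof}

\begin{theorem}\label{thm:example}
  There is a minimal Hausdorff \'etale groupoid, with the Cantor set as its
  unit space, that has no recurrent amenable subgroups in its isotropy and does
  not have the intersection property.
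\end{theorem}

\begin{proof}
  Let $X=\prod_{n\ge0}\mathbb Z/2$, with dense subgroup
  $D=\bigoplus_{n\ge0}\mathbb Z/2$. Write $n(y,z)$ for the first coordinate in
  which $y,z\in X$ differ, with $n(z,z)=\infty$. Let $\G=D\times X\times Q$,
  where $(d,y,q)$ is an arrow from $y$ to $y+d$ and
  \[
    (d',y+d,q')(d,y,q)=(d+d',y,q'q).
  \]
  Through each arrow $(d,z,q)$ passes the section
  \[
    \sigma_{d,z,q}\colon X\to\G,\qquad
    \sigma_{d,z,q}(y)=\bigl(d,y,\rho_{n(y,z)}(q)\bigr).
  \]
  Its last coordinate is locally constant and $L$-valued away from $z$, and is
  constant if $q\in L$. So any of these sections that passes through $(d,y,p)$
  agrees with $\sigma_{d,y,p}$ near $y$. The images of open subsets of $X$
  under the sections therefore form a basis for a topology, in which each
  section is a homeomorphism onto a compact open bisection. This topology is
  Hausdorff by \eqref{eq:separate}. The groupoid operations are continuous
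  because
  \[
    \sigma_{d',z+d,q'}(y+d)\,\sigma_{d,z,q}(y)=\sigma_{d+d',z,q'q}(y),
    \qquad
    \sigma_{d,z,q}(y)^{-1}=\sigma_{d,z+d,q^{-1}}(y+d).
  \]
  Thus $\G$ is a Hausdorff \'etale groupoid with unit space $X$. It is minimal
  since $D$ is dense, and in particular its orbits are infinite. Every isotropy
  group is a copy of $Q$ and meets compact sets in finite sets. By
  Lemma~\ref{lem:Q}, no amenable subgroup of the isotropy is recurrent.

  To find an ideal, consider the homomorphism of convolution algebras
  \[
    \varepsilon\colon C_c(\G)\to C_c(X\rtimes D),\qquad
    \varepsilon(f)(d,y)=\sum_{q\in Q}f(d,y,q),
  \]
  and put $\varphi_y(f)=\varepsilon(f)(0,y)$. A given $f\in C_c(\G)$ is
  supported in the images of finitely many sections $\sigma_{d_j,z_j,q_j}$. If
  $y$ is none of the $z_j$, then $f|_{\G_y^y}$ is supported in one of the
  finite groups $L_m$. The indicator function of $L_m$ is then an eigenvector
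  of $\theta_y(f)$ with eigenvalue $\varphi_y(f)$, so
  $|\varphi_y(f)|\le\|f\|$. As $\varphi_y(f)$ is continuous in $y$, this
  inequality holds for every $y$. So each $\varphi_y$ extends to $\Csr(\G)$,
  and
  \[
    I=\{a\in\Csr(\G)\mid\varphi_y(bac)=0
    \text{ for all }y\in X\text{ and }b,c\in C_c(\G)\}
  \]
  is an ideal containing $\ker\varepsilon$. The indicator function $v$ of
  $\sigma_{0,0,t}(X)$ satisfies $v\neq1$ and $\varepsilon(v)=\varepsilon(1)$,
  so $I\neq\{0\}$. On the other hand $I\cap C(X)=\{0\}$, since
  $\varphi_y(h)=h(y)$ for $h\in C(X)$.
\end{proof}

\begin{remark}
  By minimality, the orbit closure of any amenable isotropy subgroup of this
  groupoid contains the trivial subgroup at every unit. So there is no confined
  amenable section in the sense of \cite{KKLRU}, as recalled in
  \cite[Section~2.2]{Boldrini}, although $\Csr(\G)$ is not simple. The
  Hausdorff case of \cite[Theorem~A]{KKLRU}, which the arXiv version states
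  without a countability assumption, therefore needs an additional hypothesis
  too.
\end{remark}

\begin{question}
  Is there a similarly direct proof of the converse direction in \cite{KKLRU},
  producing an ideal from a confined amenable section without passing through a
  boundary?
\end{question}

\end{document}
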